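\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\title[The optimal gap for threefolds in positive characteristic]{The optimal gap and the ACC for minimal log discrepancies of threefolds in positive characteristic}
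\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a non-canonical normal $\bQ$-Gorenstein threefold over an algebraically closed field of characteristic $p>5$ has minimal log discrepancy at most $12/13$. This bound is optimal. It holds in every characteristic when the pluricanonical sheaves are Cohen--Macaulay, for instance for strongly $F$-regular threefolds. We also prove that the minimal log discrepancies of threefolds in all characteristics $p>5$, taken together, satisfy the ascending chain condition, and that every such value in $(1/2,1)$ occurs over $\bC$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed, of characteristic $p\geq 0$.

For a normal $\bQ$-Gorenstein variety $X$, let $\mld(X)$ be the infimum of the log discrepancies of the exceptional divisors over $X$. Thus $X$ is non-canonical exactly when $\mld(X)<1$. The following is the boundary-free, global form of a conjecture of Shokurov \cite{Sho}.

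\begin{conj}\label{conj}
In each fixed dimension, the numbers $\mld(X)$ satisfy the ascending chain condition (ACC). In particular, they do not accumulate to $1$ from below.
\end{conj}

For surfaces see \cite{Ale}, and for toric varieties see \cite{Bor,Amb}. For complex threefolds, Jiang \cite{Jia} proved that there is a gap below $1$. Liu and Xiao \cite{LX} then found its size: $\mld(X)<1$ implies $\mld(X)\leq 12/13$. Still over $\bC$, Han, Liu and Luo \cite{HLL} proved the ACC near and above $1$ for threefold pairs, and Liu and Luo \cite{LL} proved it on $[5/6,\infty)$ for threefolds.

These works on threefolds rest on index one covers and on the classification of complex terminal singularities. In characteristic $p$ the index one cover can be inseparable, so it need not be normal. Moreover, one cannot expect to lift a given singularity to characteristic $0$ together with a resolution. Our main result is that the gap theorem nevertheless holds, with the same optimal constant.

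\begin{thm}\label{gap}
Let $X$ be a normal $\bQ$-Gorenstein threefold over $k$. Assume that
\begin{enumerate}
\item $p>5$; or
\item $p$ is arbitrary and $\OO_X(mK_X)$ is Cohen--Macaulay for all $m\in\bZ$. This holds, for example, if $X$ is strongly $F$-regular.
\end{enumerate}
If $\mld(X)<1$, then $\mld(X)\leq\frac{12}{13}$.
\end{thm}

The toric singularity $\frac1{13}(3,4,5)$, an example of Alexeev recorded in \cite{Jia}, attains the bound in every characteristic.

For $p>5$ there is a gap below every real number, and it does not depend on $p$.

\begin{thm}\label{acc}
Let $\mathcal M$ be the set of all $\mld(X)$, where $X$ runs over the normal $\bQ$-Gorenstein threefolds over all algebraically closed fields of all characteristics $p>5$.
\begin{enumerate}
\item $\mathcal M$ satisfies the ACC.
\item Every element of $\mathcal M\cap(\frac12,1)$ is the minimal log discrepancy of a complex threefold.
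\end{enumerate}
\end{thm}

\begin{remark}
The proofs have three steps.

First, we replace the index one cover by the $\bZ$-graded algebra $\bigoplus_m\OO_X(mK_X)$, which is normal in every characteristic. Crepant blow-ups turn it into a hypersurface. This is a graded version of Reid's reduction to cDV points \cite{Reid}, with theorems of Lipman--Teissier and Sally in place of the general hyperplane section.

Second, the monomials in the equation define a toric function $T$, as in \cite{YPG,Jia}, whose values below $1$ bound the minimal log discrepancy from above. The same monomials define a complex threefold, to which the theorems of Liu--Xiao and Mori apply. This is enough for Theorem \ref{gap}.

Third, for $p>5$ we prove a converse: every divisor of log discrepancy less than $1$ is detected by $T$ in suitable coordinates. The tool is an estimate for the orders of Jacobian derivations along the divisor. The ACC then follows by Diophantine approximation, in the spirit of the toric case \cite{Law,Bor,Amb}.
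\end{remark}

\begin{remark}
The theorem of Liu and Xiao is an input to Theorem \ref{gap}; it is not used for Theorem \ref{acc}. We do not treat dimensions greater than three. We also do not know whether the Cohen--Macaulay hypothesis can be dropped for $p=2,3,5$, where it can fail even for terminal threefolds \cite{Tot}.
\end{remark}

Section \ref{prelim} introduces the canonical algebra and the function $T$. Section \ref{reduction} contains the crepant reduction. Section \ref{complex} compares hyperquotient points with complex ones, and Section \ref{proofgap} proves Theorem \ref{gap}. Section \ref{witness} contains the converse mentioned above, and Section \ref{proofacc} proves Theorem \ref{acc}.

\section{Preliminaries}\label{prelim}

We use the terminology of \cite{KM,Kol}, and write CM for Cohen--Macaulay.

\subsection{Admissible pairs}
The log discrepancy of a prime divisor $E$ over a pair $(X,B)$ is denoted by $a(E)=a(E;X,B)$. Its infimum over all $E$, including the divisors on $X$, is $\ld(X,B)\leq 1$. If $\mld(X)\leq1$, then $\mld(X)=\ld(X)$.

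A \emph{divisorial valuation} is one of the form $v=c\ord_E$ with $c\in\bZ_{>0}$. We put $A(v)=c\,a(E)$, and $A(v)=0$ if $v$ is trivial. The restriction of a divisorial valuation to a subfield containing $k$ is divisorial or trivial.

Threefold pairs have log resolutions \cite{CP}. Hence a klt threefold pair has only finitely many exceptional divisors with $a(E)\leq1$, as in \cite[Proposition 2.36]{KM}.

\begin{definition}
A klt threefold pair $(X,B)$ is \emph{admissible} if the coefficients of $B$ have the form $1-\frac1c$ with $c\in\bZ_{>0}$, and $\OO_X(\lfloor m(K_X+B)\rfloor)$ is CM for every $m\in\bZ$.
\end{definition}

\begin{lem}\label{adm}
Let $X$ be a normal $\bQ$-Gorenstein threefold. Then $(X,0)$ is admissible if $X$ is klt and $p>5$, or if $X$ is strongly $F$-regular.
\end{lem}

\begin{proof}
On a klt threefold over a perfect field of characteristic $p>5$, the sheaf of every $\bQ$-Cartier Weil divisor is CM. This is a theorem of Bernasconi and Koll\'ar \cite{BK}, building on \cite{ABL}.

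If $X$ is strongly $F$-regular, it is CM, and it is klt by \cite{HaW}. Locally there are finitely many sheaves $\OO_X(jK_X)$ up to isomorphism. So for large $e$, every $F^e_*\OO_X(jK_X)$ has a free summand. Take $j=-p^em$ and twist reflexively by $mK_X$. This exhibits $\OO_X(mK_X)$ as a summand of the CM module $F^e_*\OO_X$.
\end{proof}

\subsection{Differential forms}
For a non-zero rational top form $\eta$, put $A_\eta(c\ord_E)=c(1+\ord_E\eta)$, and let $A_\eta$ vanish on the trivial valuation.

\begin{lem}\label{forms}
Let $w$ be a divisorial valuation of a function field $L$ of dimension $n$ over $k$.
\begin{enumerate}
\item Suppose that $L=K(\tau_1,\dots,\tau_j)$ is purely transcendental over $K$, and let $\eta$ be a top form of $K$. Then
\[
A_{\eta\wedge\dlog\tau_1\wedge\dots\wedge\dlog\tau_j}(w)\geq A_\eta(w|_K),
\]
with equality if $w$ is invariant under scaling the $\tau_i$.
\item If $\gamma=\dlog h_1\wedge\dots\wedge\dlog h_n\neq0$, then $A_\gamma(w)\geq0$. If equality holds, the initial forms of the $h_i$ in $\gr_wL$ are algebraically independent over $k$.
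\end{enumerate}
\end{lem}

\begin{proof}
Both inequalities express that a reduced snc pair is log canonical. For (1), apply this to the product of $(\mathbb P^1)^j$ with a model of $K$ on which $w|_K$, if non-trivial, is centred at a divisor. An invariant valuation is monomial on this product, which gives the equality.

For the last assertion, suppose that the initial forms satisfy a weighted homogeneous relation $Q$, chosen of least degree. Since $k$ is perfect, some $\partial_iQ$ is a non-zero polynomial, and it does not vanish on the initial forms. Replacing $h_i$ by $Q(h)$ multiplies $\gamma$ by $h_i\,\partial_iQ(h)/Q(h)$, which has negative value. The inequality for the new form gives $A_\gamma(w)>0$.
\end{proof}

\subsection{The canonical algebra}
Let $(X,B)$ be admissible, let $P\in X$ be a closed point, and put $\OO=\OO_{X,P}$ and $K=k(X)$. Fix a rational $3$-form $\eta$ and put $D=\operatorname{div}\eta+B$. Then $A(v)=A_\eta(v)-v(D)$. Following Demazure and Watanabe \cite{Wat}, consider
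\[
R=\bigoplus_{m\in\bZ}\OO(\lfloor mD\rfloor)\tau^m\subset K[\tau^{\pm1}],\qquad \Omega=\tau^{-1}\eta\wedge\dlog\tau .
\]
The \emph{index} $r$ of $P$ is the least positive integer such that $rD$ is Cartier at $P$. A generator $u$ of $R_r$ is a unit. The ring $R$ is a normal domain, finite over $\OO[u^{\pm1}]$. It has a unique maximal graded ideal $\mm$, and $R/\mm=k[u^{\pm1}]$. So $R_\mm$ has dimension three.

\begin{lem}\label{canalg}
The ring $R$ is Gorenstein, $\Omega$ generates $\omega_R$, and $R_\mm$ is pseudo-rational.
\end{lem}

\begin{proof}
By admissibility, $R$ is CM. Let $w$ be a divisorial valuation centred on $\Spec R$, and put $v=w|_K$. From $w(u)=0$ we get $w(\tau)=v(D)$. By Lemma \ref{forms}, $A_\Omega(w)\geq A(v)$, with equality if $w$ is invariant.

The form $\Omega$ is a generator over the generic point of $X$. Every prime divisor $w$ of $\Spec R$ not lying over that point is invariant and lies over a prime divisor $F$ of $X$. If $F$ has coefficient $1-\frac1c$ in $B$, then $v=c\ord_F$, because $w$ has value group $\bZ$. So $A_\Omega(w)=1$. Hence $\Omega$ generates $\omega_R$.

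For an exceptional divisor $w$ over $\Spec R$, the valuation $v$ is non-trivial, so $A_\Omega(w)>0$. Thus $\Omega$ is regular on every normal proper birational model. For a normal CM ring essentially of finite type over $k$, this is pseudo-rationality \cite[\S4]{LT}.
\end{proof}

Let $E$ be a prime divisor over $X$ whose centre contains $P$, and put $a=a(E)$. Extend $v=\ord_E$ to an invariant valuation of $K(\tau)$ by $v(\tau)=v(D)$. It is non-negative on $R$, and for homogeneous $h\neq0$,
\begin{equation}\label{congr}
v(h)\equiv-a\deg h\pmod\bZ .
\end{equation}
For non-zero homogeneous $h_1,h_2,h_3\in R$, define the Jacobian $J$ and the \emph{defect} by
\begin{gather*}
dh_1\wedge dh_2\wedge dh_3\wedge\dlog u=J(h_1,h_2,h_3)\,\Omega,\\
\df(h_1,h_2,h_3)=a+v\big(J(h_1,h_2,h_3)\big)-v(h_1h_2h_3).
\end{gather*}
We say that $v$ is \emph{monomial} in some elements if their initial forms are algebraically independent over $k[u^{\pm1}]$.

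\begin{lem}\label{defect}
The defect lies in $\bZ_{\geq0}\cup\{\infty\}$. If it is $0$, then $v$ is monomial in $h_1,h_2,h_3$.
\end{lem}

\begin{proof}
The Jacobian has degree $1+\sum\deg h_i$, so integrality follows from \eqref{congr}. The rest is Lemma \ref{forms}(2), applied to $rv$ and $h_1,h_2,h_3,u$.
\end{proof}

Suppose that $E$ has centre $P$. Then $v$ extends by continuity to $\widehat R=R\otimes_\OO\widehat\OO$, and it is finite on non-zero elements by Izumi's theorem \cite{Rees}. By approximation, Lemma \ref{defect} holds for homogeneous elements of $\widehat R$.

\subsection{Hyperquotient points and weights}
We call $P$ a \emph{hyperquotient point} if $R_\mm$ has embedding dimension at most $4$. Such a point has a \emph{presentation} $R=S/(f)$. Here $S$ is a regular graded $k[u^{\pm1}]$-algebra with $S_0$ local, and $f$ is homogeneous. The maximal graded ideal $\nn$ of $S$ is generated by homogeneous \emph{coordinates} $x_1,\dots,x_4$, none of which is zero in $R$.

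Indeed, if $R$ is singular, write it as a quotient of a localized graded polynomial ring, and cut that ring by homogeneous relations with independent linear parts. If $R$ is regular, choose homogeneous generators $x_1,x_2,x_3$ of $\mm$, adjoin a variable $x_4$, and take $f=x_1x_2+x_4$.

Put $\Pi=k[u^{\pm1},x_1,\dots,x_4]$. Comparing completions shows that $S_0$ is essentially \'etale over $\Pi_0$ and that $S=S_0\otimes_{\Pi_0}\Pi$. We regard $f$ as a power series in the $x_i$. We suppress the powers of $u$ in its coefficients, since homogeneity determines them. After multiplying $f$ by a homogeneous unit, we have
\[
\Omega=\Res\frac{dx_1\wedge\dots\wedge dx_4\wedge\dlog u}{f},\qquad \sum\deg x_i-\deg f=-1 .
\]
Up to sign, $J(h_1,h_2,h_3)$ is then the Jacobian determinant of $(h_1,h_2,h_3,f)$.

Define
\[
N=\bZ^4+\bZ\cdot\tfrac1r(\deg x_1,\dots,\deg x_4),\qquad N^+=(N\cap\bR^4_{\geq0})\setminus\{0\}.
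\]
For $\alpha\in N^+$, let $\alpha(f)$ be the least weight of a monomial of $f$, and let $f_\alpha$ be the part of $f$ of that weight. Put
\[
|\alpha|=\sum\alpha_i,\qquad T(\alpha)=|\alpha|-\alpha(f).
\]
If $\alpha_i\equiv\kappa\deg x_i/r\pmod\bZ$ for all $i$, then $T(\alpha)\equiv-\kappa/r\pmod\bZ$. Thus $T$ is additive modulo $\bZ$, and $T(\alpha)\in\bZ$ if and only if $\alpha\in\bZ^4$.

When all entries of $\alpha$ are positive, a change of coordinates of sufficiently high order affects neither $T(\alpha)$ nor $f_\alpha$. For such $\alpha$ we may therefore use formal coordinates.

The next proposition is a characteristic-free version of the toric criteria in \cite[\S4]{YPG} and \cite[\S2]{Jia}.

\begin{prop}\label{toric}
For every $\alpha\in N^+$ we have $T(\alpha)\geq\ld(X,B)$. If all entries of $\alpha$ are positive and $f_\alpha$ is reduced, then some divisor $E$ with centre $P$ has $a(E)\leq T(\alpha)$.
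\end{prop}

\begin{proof}
Choose $\kappa\in\bZ$ such that the numbers $b_i=\alpha_i-\kappa\deg x_i/r$ are integers. With a new variable $s$, put
\[
X_i=s^{-b_i}x_i,\qquad u'=s^\kappa u,\qquad F=s^{-\alpha(f)+\kappa\deg f/r}f .
\]
A monomial $x^mu^j$ of degree $d$ equals $s^{\langle\alpha,m\rangle-\kappa d/r}X^mu'^j$. Hence
\[
S'=S_0\otimes_{\Pi_0}k[u'^{\pm1},X_1,\dots,X_4,s]\subset S[s^{\pm1}]
\]
is a regular bigraded ring containing $F$. It has a unique maximal bigraded ideal, which contains $s$ and $F$. The regular ring $S'/(s)$ is therefore a domain, and $F$ is non-zero in it. So $R'=S'/(F)$ is a Gorenstein domain with $R'[s^{-1}]=R[s^{\pm1}]$. By the residue formula, $\omega_{R'}$ is generated by
\begin{equation}\label{gen}
\Omega'=s^{1-T(\alpha)-\kappa/r}\,\Omega\wedge\dlog s .
\end{equation}

Let $w$ be a prime divisor of the normalization of $R'$ with $e=w(s)>0$. It is invariant for both gradings. The form $\Omega'$ has poles along the conductor and no zeros, so $A_{\Omega'}(w)\leq1$.

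The valuation $v=w|_K$ is centred on $\Spec\OO$. It is non-trivial, being positive on $x_i^ru^{-\deg x_i}$ whenever $\alpha_i>0$. From $w(u')=0$ we get $w(\tau)=v(D)-\kappa e/r$. Now \eqref{gen} and Lemma \ref{forms}(1) give
\[
1\geq A_{\Omega'}(w)=e\,(1-T(\alpha))+A(v).
\]
If $T(\alpha)<1$, this yields $A(v)\leq T(\alpha)$. If $T(\alpha)\geq1$, the first assertion is trivial.

In the second assertion, $R'/(s)=k[u'^{\pm1},X_1,\dots,X_4]/(f_\alpha)$ is reduced. So $e=1$, and again $A(v)\leq T(\alpha)$. The centre of $v$ is $P$, since all $\alpha_i$ are positive.
\end{proof}

\section{Reduction to minimal points}\label{reduction}

\begin{definition}
A closed point of an admissible pair is \emph{minimal} if it is a hyperquotient point and, in every presentation, $T(\alpha)\geq2$ for all $\alpha\in\bZ_{\geq0}^4$ with at most one zero entry.
\end{definition}

A \emph{crepant extraction at $P$} is a projective birational crepant morphism from an admissible pair onto a neighbourhood of $P$, having at least one exceptional divisor.

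\begin{lem}\label{extraction}
Let $(I_j)$ be a decreasing multiplicative filtration of $R$ by graded ideals. Assume that $I_j=R$ for $j\leq0$, and that $I_j$ is proper of height at least $2$ for $j>0$. Suppose that $R'=\bigoplus_jI_js^{-j}$ is finitely generated over $R$ and CM, and that $\Omega\wedge\dlog s$ generates $\omega_{R'}$. Then there is a crepant extraction at $P$.
\end{lem}

\begin{proof}
Let $w$ be a prime divisor of the normalization of $R'$ with $w(s)>0$. Its restriction $v$ to $K$ is non-trivial. As above,
\[
0<A(v)=A_{\Omega\wedge\dlog s}(w)\leq1 .
\]
This number is an integer. So $A(v)=1$, and $w$ is not in the conductor. By Serre's criterion, $R'$ is normal.

Let $\pi\colon X'=\Proj\bigoplus_{j\geq0}(I_j)_0s^{-j}\to\Spec\OO$. This morphism is projective and birational. It has an exceptional divisor, because for sufficiently divisible $j$ it makes $(I_j)_0$ invertible.

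The scheme $X'$ is covered by charts $\Spec\OO'$, where $g\in(I_j)_0s^{-j}$ with $j>0$, and $\OO'$ is the part of $R'_g$ of bidegree $(0,0)$. Thus $X'$ is normal. The ring $R'_g$ is finite over $\OO'[u^{\pm1},g^{\pm1}]$. So its bigraded pieces are CM $\OO'$-modules, and its invariant prime divisors correspond to the prime divisors $E$ of the chart.

If $E$ is $\pi$-exceptional, the corresponding divisor $w$ has $w(s)>0$. Writing $w|_K=c\ord_E$, we obtain $a(E)=1/c$. Hence $\pi^*D=K_{X'}+B'$, where $B'$ has coefficients of the required form.

Finally, every invariant prime divisor $w$ of $R'_g$ satisfies $w(\tau)=w|_K(D)$. By normality, the piece of $R'_g$ of bidegree $(m,0)$ is $\OO'(\lfloor m\pi^*D\rfloor)\tau^m$. These modules are therefore CM. It remains to spread out $\pi$ over a neighbourhood of $P$.
\end{proof}

\begin{thm}\label{nonminimal}
If $P$ is not minimal, there is a crepant extraction at $P$.
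\end{thm}

\begin{proof}
Suppose first that $R_\mm$ has embedding dimension $n\geq5$. Let $\mathfrak q$ be a minimal reduction of its maximal ideal. Since $R_\mm$ is pseudo-rational of dimension three, the Brian\c con--Skoda theorem of Lipman and Teissier \cite[\S2]{LT} gives $\mm^3R_\mm\subset\mathfrak q$. The Artinian Gorenstein ring $R_\mm/\mathfrak q$ thus has Hilbert function $(1,n-3,1)$. So $R_\mm$ has multiplicity $n-1$; compare \cite{HuW}.

Sally \cite{Sal} proved that a Gorenstein local ring of dimension $d$, multiplicity $e$ and embedding dimension $e+d-2$ has a Gorenstein associated graded ring. Hence $\gr_\mm R$ is Gorenstein, with $h$-vector $(1,n-3,1)$. Its canonical module is generated in $\mm$-adic degree $3-2=1$.

It follows that the extended Rees algebra $R'=R[s,\mm s^{-1}]$ is Gorenstein. Its canonical module has a bihomogeneous generator, which we may take to be $s^b\,\Omega\wedge ds$. Taking the residue along $s=0$ and comparing degrees gives $b=-1$. So Lemma \ref{extraction} applies.

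Suppose now that $P$ is a hyperquotient point, and that $T(\alpha)<2$ for some $\alpha\in\bZ^4_{\geq0}$ with at most one zero entry. Then $T(\alpha)=1$ by Proposition \ref{toric}. With $\kappa=0$, the ring $R'$ in the proof of that proposition is the extended Rees algebra of the filtration by $\alpha$-weight. The ideals of this filtration contain powers of three coordinates, so they have height at least $2$. By \eqref{gen}, Lemma \ref{extraction} applies again.
\end{proof}

\begin{cor}\label{model}
Let $(X,B)$ be admissible and let $E$ be a prime divisor over $X$. There are an admissible pair $(X',B')$ and a crepant birational morphism $X'\to X$, not necessarily proper, such that $E$ has a centre on $X'$ all of whose closed points are minimal. If $a(E)=\ld(X,B)$, then $a(E)=\ld(X',B')$.
\end{cor}

\begin{proof}
Among the admissible crepant models on which $E$ has a centre, take one with the fewest exceptional divisors of log discrepancy at most $1$ over it. A crepant extraction at a point of the centre would lower this number. So Theorem \ref{nonminimal} gives the first assertion. The second holds because every divisor over $X'$ is a divisor over $X$.
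\end{proof}

\begin{lem}\label{easy}
Suppose that $a=a(E)<1$ and that all closed points of the centre of $E$ are minimal. Assume that the centre has positive dimension, or that it is a point at which $R$ is regular. Then at some closed point of the centre there are a presentation and $\alpha\in N^+$ with $T(\alpha)\leq a$ and $|\alpha|\leq2$.
\end{lem}

\begin{proof}
Let $P$ be a general closed point of the centre, and let $\mathfrak p\subset R$ be the centre of $v$. We claim that $R$ is regular. By openness of the regular locus, it suffices to show that $R_{\mathfrak p}$ is regular.

Only the case of a curve needs proof. There $R/\mathfrak p$ is regular, since $P$ is general. If $R$ is singular, choose coordinates such that the preimage of $\mathfrak p$ in $S$ is $(x_1,x_2,x_3)$. The inequality $T(1,1,1,0)\geq2$ says that $f$ has order at most one along this ideal. So $R_{\mathfrak p}$ is regular, which proves the claim.

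Now take $f=x_1x_2+x_4$ with $x_1\in\mathfrak p$, and put $\alpha_i=v(x_i)$. Then $\alpha\in N^+$ by \eqref{congr}. Since $J(x_1,x_2,x_3)$ is a unit, Lemma \ref{defect} gives $T(\alpha)=\alpha_1+\alpha_2+\alpha_3\leq a$. Also $\alpha_4=\alpha_1+\alpha_2$, so $|\alpha|\leq2$.
\end{proof}

\section{Comparison with complex hyperquotients}\label{complex}

Fix a presentation at a hyperquotient point. Let $\Gamma$ be a finite set of monomials of $f$ generating the same ideal as all the monomials of $f$. The function $T$ depends only on $N$ and $\Gamma$. In the next lemma we also allow $\Gamma$ to be enlarged by non-constant monomials of degree congruent to $\deg f$ modulo $r$, with $T$ changed accordingly.

Let $f_\bC$ be a general complex linear combination of $\Gamma$. Let $\mu_r$ act on $\bC^4$ with weights $\deg x_i$. Near the origin, put
\[
Y=(f_\bC=0)\subset\bC^4,\qquad Z=Y/\mu_r\subset U=\bC^4/\mu_r .
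\]
Write $e_1,\dots,e_4$ for the standard basis of $\bZ^4$.

\begin{lem}\label{lift}
Assume that $T>\frac12$ on $N^+$. Then $Z$ is a normal $\bQ$-Gorenstein threefold of index $r$ at the origin, $Y$ is its index one cover, and
\[
\ld(Z)=\min_{\alpha\in N^+}T(\alpha).
\]
If $T(\alpha)>1$ for all $\alpha\in N^+\setminus\{e_1,\dots,e_4\}$, then $Z$ is terminal.
\end{lem}

\begin{proof}
The assumption forces $T(e_i)=1$, and then forces $e_i$ to be primitive in $N$. So $\mu_r$ contains no reflections.

Choose a toric resolution $\pi\colon U'\to U$ such that $T$ is linear on each cone. The strict transform $Z'$ is a general member of a free linear system. Hence it is smooth and transverse to the toric boundary. We have
\[
K_{U'}+Z'+\sum_\alpha(1-T(\alpha))E_\alpha=\pi^*(K_U+Z),
\]
where $\alpha$ runs over the primitive generators of the rays. Thus $(U,Z)$ is plt and $Z$ is normal.

The coefficients of the different on $Z$ have the form $1-\frac1c$ and are less than $\frac12$, so they vanish. Therefore $U$ is smooth at the codimension one points of $Z$, and $Y\to Z$ is \'etale in codimension one. The group acts faithfully on the residue generator of $\omega_Y$. So $Y$ is the index one cover.

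For a prime divisor $G$ over $Z$, put $\beta=\sum_\alpha\ord_G(E_\alpha|_{Z'})\,\alpha$. With the convention $T(0)=0$,
\[
a(G;Z)=T(\beta)+a\Big(G;Z',\sum E_\alpha|_{Z'}\Big).
\]
The last term is non-negative, and it is at least $1$ if $\beta=0$. Hence $\ld(Z)\geq\min T$. The reverse inequality is Proposition \ref{toric} for $Z$, whose canonical algebra is presented by $f_\bC$.

Finally, if $\beta\in\{0,e_1,\dots,e_4\}$, then $\pi$ is an isomorphism at the generic point of the centre of $G$. So $a(G;Z)\geq2$ if such a $G$ is exceptional. This gives the last assertion.
\end{proof}

We use Mori's classification in the following form \cite{Mori}, \cite[(6.1)]{YPG}. A complex terminal threefold singularity of index $r\geq5$ is analytically
\begin{equation}\label{mori}
\big(xy+g(z^r,t)=0\big)\subset\bC^4/\mu_r(b,-b,1,0),\qquad\gcd(b,r)=1,
\end{equation}
for a suitable generator of $\mu_r$. This includes the quotient singularities.

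\begin{prop}\label{largeindex}
Let $P$ be a minimal point of index $r\geq5$, in any characteristic. Suppose that $T\geq1$ on $N^+$ in some presentation. Then the least log discrepancy of a divisor with centre $P$ is $1+\frac1r$.
\end{prop}

\begin{proof}
We first enlarge $\Gamma$, by monomials of order at least three, so that it contains a power of every $x_j$. If $\deg x_j$ is prime to $r$, we simply add a suitable power.

Otherwise there is $\alpha\in N^+\cap[0,1)^4$ with $\alpha_j=0$. Put $\alpha'=(1,1,1,1)-e_j-\alpha$. Neither vector is integral, so both have $T>1$. The number
\[
T(\alpha)+T(\alpha')=3-\alpha(f)-\alpha'(f)
\]
is then an integer greater than $2$, which forces $\alpha'(f)=0$. The only zero entry of $\alpha'$ is the $j$-th. So $f$ already contains a power of $x_j$.

Enlarging $\Gamma$ does not decrease $T$. Afterwards $T(\alpha)>1$ for every $\alpha\in N^+$ other than the $e_i$:
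\begin{itemize}
\item if $\alpha\notin\bZ^4$, then $T(\alpha)\geq1$ and $T(\alpha)\notin\bZ$;
\item if $\alpha\in\bZ^4_{>0}$, this follows from minimality;
\item if $\alpha\in\bZ^4$ has a zero entry, then $T(\alpha)=|\alpha|\geq2$.
\end{itemize}
By Lemma \ref{lift}, $Z$ is terminal, so it has the form \eqref{mori}.

We claim that $R$ has a formal presentation
\[
f=xy+h(z,t),\qquad\deg(xy)\equiv\deg t\equiv0\pmod r,
\]
with $\deg x$ prime to $r$. If $R$ is regular, so is $Y$. By \eqref{mori}, two of the three generators of $\mm$ then have opposite degrees modulo $r$, prime to $r$. We call them $x,y$ and take $f=xy+t$.

If $R$ is singular, then \eqref{mori} shows that $r$ divides $\deg f$ and the degree of one coordinate, and that the other three degrees are prime to $r$. It also shows that $f_\bC$, and hence $f$, contains a quadratic monomial $xy$ with $\deg x$ prime to $r$. As $r>2$, the variables $x,y$ are distinct, and $x^2,y^2$ do not occur in $f$. Successive homogeneous substitutions in $x$ and $y$ remove all other monomials in the ideal $(x,y)$. This works in every characteristic and proves the claim.

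Let $E$ have centre $P$. Up to a unit, $J(x,z,t)=x$. So Lemma \ref{defect} gives $a(E)\geq v(z)+v(t)$. By \eqref{congr}, $v(t)$ is a positive integer. Hence $a(E)>1$, and so $a(E)\geq1+\frac1r$.

Conversely, $\deg z\equiv-1\pmod r$. So $N$ contains a vector $\alpha=(c,1-c,\frac1r,1)$ with $0<c<1$. The weight $\alpha(h)$ is a positive integer. Thus $T(\alpha)=1+\frac1r$, and $f_\alpha$ is the sum of $xy$ and a polynomial in $z,t$, hence reduced. Proposition \ref{toric} finishes the proof.
\end{proof}

\section{The optimal gap}\label{proofgap}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose that $\frac{12}{13}<a=\mld(X)<1$. Then $X$ is klt, and it is admissible by hypothesis or by Lemma \ref{adm}. Let $E$ compute $a$, and pass to the model $(X',B')$ of Corollary \ref{model}. We have $\ld(X',B')=a$.

Take any presentation at any closed point of the centre of $E$. By Proposition \ref{toric}, $T\geq a>\frac{12}{13}$ on $N^+$. If $\min T<1$, Lemma \ref{lift} produces a complex threefold with minimal log discrepancy in $(\frac{12}{13},1)$, contrary to \cite{LX}. Hence $T\geq1$ in all these presentations.

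By Lemma \ref{easy}, the centre of $E$ is a closed point. Its index $r$ satisfies $ra\in\bZ$, so $r\geq14$. Proposition \ref{largeindex} now gives $a>1$, a contradiction.
\end{proof}

\section{Detecting non-canonical divisors by weights}\label{witness}

In this section $p>5$.

\begin{lem}\label{normal}
At a minimal point where $R$ is singular, there are homogeneous formal coordinates $x,y,z,t$ in which $f$ is, up to a unit, one of the following:
\begin{enumerate}
\item $xy+h(z,t)$;
\item $x^2+y^2+h(z,t)$;
\item $x^2+y^2z+y\,b(t)+h(z,t)$;
\item $x^2+yzt+b_1(y)+b_2(z)+b_3(t)$, with all $\ord b_i\geq4$;
\item $x^2+y^3+y\,g_1(z,t)+g_0(z,t)$, with $\ord g_1\leq3$ or $\ord g_0\leq5$.
\end{enumerate}
\end{lem}

\begin{proof}
The argument is that of \cite[(6.7)]{YPG}. All substitutions below respect the grading.

Since $T(1,1,1,1)\geq2$, the series $f$ has order two. If its quadratic part has rank at least two, the splitting lemma gives (1) or (2). Otherwise $f=x^2+g(y,z,t)$ with $\ord g\geq3$. Then $T(2,1,1,1)\geq2$ shows that the cubic part $c$ of $g$ is non-zero.

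If $c$ contains a cube, say $y^3$, then Weierstrass preparation and completing the cube give (5). The condition on the orders is $T(3,2,1,1)\geq2$.

If $c$ contains no cube but contains $y^2z$, a linear change makes $c=y^2z+\gamma yt^2+c_0(z,t)$. Modulo $(\partial_yc,\partial_zc)$, every monomial is a combination of monomials $yt^j$ and $z^it^j$. Substituting for $y$ and $z$ order by order gives (3).

Up to permuting the variables, the only remaining case is $c=yzt$. Every mixed monomial lies in $(yz,zt,yt)$, so the same procedure gives (4).
\end{proof}

\begin{thm}\label{detect}
Let $P$ be a minimal point, and let $E$ be a divisor with centre $P$ and $a=a(E)<1$. Then there are a presentation and $\beta\in N^+$ with
\[
T(\beta)\leq a,\qquad|\beta|\leq32 .
\]
\end{thm}

\begin{proof}
By Lemma \ref{easy} we may assume that $R$ is singular, and we use Lemma \ref{normal}. Every $\beta$ constructed below has positive entries, so formal coordinates are allowed. Let $\alpha=(\alpha_x,\alpha_y,\alpha_z,\alpha_t)\in N^+$ be the vector of values of $v$ on the coordinates.

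Consider the derivation $\xi=f_x\partial_y-f_y\partial_x$ of $\widehat R$. Up to a unit it is $J(z,t,\,\cdot\,)$. Put
\[
\delta=\min_h\df(z,t,h),\qquad\lambda=\alpha_z+\alpha_t+\delta-a,
\]
where $h$ runs over the non-zero homogeneous elements. By definition,
\begin{equation}\label{order}
v(\xi h)\geq v(h)+\lambda\quad\text{for all homogeneous }h .
\end{equation}
By Lemma \ref{defect}, $\delta\in\bZ_{\geq0}$, and $v$ is monomial in $z,t$ if $\delta=0$.

\medskip
\noindent\textbf{Step 1: type (1).}
Here $\xi x=-x$, so $\lambda\leq0$. Since $a<1$, we get $\delta=0$ and $\alpha_z+\alpha_t\leq a$. Hence $\alpha(h)=v(h)=\alpha_x+\alpha_y$.

Obtain $\beta$ from $\alpha$ by reducing the first two entries modulo $\bZ$ into $(0,1]$. Then $\beta(f)=\beta_x+\beta_y$. So $T(\beta)=\alpha_z+\alpha_t\leq a$ and $|\beta|\leq3$.

\medskip
\noindent\textbf{Step 2: a criterion for the other types.}
From now on $f=x^2+g(y,z,t)$. Put
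\[
\sigma=\alpha_y+\alpha_z+\alpha_t,\qquad d=\df(y,z,t)=a+\alpha_x-\sigma,\qquad\theta=2(\sigma-a).
\]
Then $v(g)=2\alpha_x=\theta+2d$.

For a homogeneous series $\varphi(y,z,t)$ we have $J(\varphi,z,t)=\partial_y\varphi\cdot J(y,z,t)$. So Lemma \ref{defect} gives
\begin{equation}\label{loss}
v(y\partial_y\varphi)\geq v(\varphi)-d,
\end{equation}
and likewise for $z\partial_z$ and $t\partial_t$. In particular, applying at most two of these operators to $g$ gives an element of value at least $\theta$.

Suppose that $\theta\leq0$. Take $\beta=(\frac\theta2+1,\alpha_y,\alpha_z,\alpha_t)$. It lies in $N$, since $\frac\theta2=\alpha_x-d$. Its entries are positive, since $a<1$. The number $\beta(f)$ is positive and congruent to $\theta$ modulo $\bZ$, so $\beta(f)\geq\theta+1$. As $|\beta|=\theta+a+1$, this $\beta$ works.

We therefore assume $\theta>0$, and put
\[
\beta^0=(\tfrac\theta2,\alpha_y,\alpha_z,\alpha_t)\in N^+,\qquad|\beta^0|=\theta+a .
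\]
Then
\begin{equation}\label{criterion}
\alpha(g)\geq\theta\quad\Longrightarrow\quad T(\beta^0)=a .
\end{equation}

\medskip
\noindent\textbf{Step 3: type (4).}
Since $yz\,\partial_y\partial_zg=yzt$, we have $\sigma\geq\theta$. Also $\sigma\equiv\theta\pmod\bZ$, by homogeneity. If $\sigma\geq\theta+1$, then $\theta\leq2a-2<0$, contrary to our assumption. So $\sigma=\theta=2a$.

Suppose that $d\geq1$. By \eqref{loss}, $yzt+yb_1'(y)$ has value greater than $\sigma$. Hence $v(yb_1'(y))=\sigma$, and so $4\alpha_y\leq\sigma$. In the same way $4\alpha_z\leq\sigma$ and $4\alpha_t\leq\sigma$. Adding these inequalities gives a contradiction.

Thus $d=0$, and $v$ is monomial in $y,z,t$. So $\alpha(g)=v(g)=\theta$, and $\beta^0$ works.

\medskip
\noindent\textbf{Step 4: types (2) and (3).}
We have $\xi^2x=-4x$ and $\xi^2x=-4xz$, respectively. In both cases \eqref{order} gives $2\lambda\leq\alpha_z$, that is,
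\[
\delta+\tfrac12\alpha_z+\alpha_t\leq a<1 .
\]
So $v$ is monomial in $z,t$, and $\alpha_z+\alpha_t<2$.

Write $g=\sum_ic_i(z,t)y^i$. There are at most three terms, and their exponents are distinct modulo $p$. So each term is a $k$-linear combination of $g$, $y\partial_yg$ and $(y\partial_y)^2g$. It therefore has value at least $\theta$. Since $v$ is monomial in $z,t$, it follows that $\alpha(g)\geq\theta$. By \eqref{criterion}, $T(\beta^0)=a$.

Take $\beta=\beta^0-(j,j,0,0)$, where $j\geq0$ is the least integer with $\alpha_y-j\leq2$. Its entries are positive, and $|\beta|<9$. As $f$ has degree two in $(x,y)$, we have $\beta(f)\geq\theta-2j$. Hence $T(\beta)\leq a$.

\medskip
\noindent\textbf{Step 5: type (5), the monomial case.}
Order $z,t$ so that $\alpha_z\geq\alpha_t$. Replace $z$ by a homogeneous element $z-\gamma t^n$ of larger value as long as this is possible. The process stops, since otherwise its limit would be a coordinate of infinite value. The form (5) is preserved. We take all the preceding notation with respect to these coordinates, and by Step 2 we may still assume $\theta>0$.

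Suppose that $v$ is monomial in $z,t$. The argument of Step 4 applies to the three terms of $g$, with exponents $0,1,3$. So $\alpha(g)\geq\theta$ and $T(\beta^0)=a$.

It remains to bound $\theta$. We have $\alpha_y+\alpha_z<\frac\theta2+1$ and $3\alpha_y\geq\theta$, so $\alpha_z<\frac\theta6+1$. If $\ord g_0\leq5$, then $\theta\leq5\alpha_z$, which gives $\theta<30$. If $\ord g_1\leq3$, then $\theta\leq\alpha_y+3\alpha_z$, which gives $\theta<18$. So $\beta^0$ works.

\medskip
\noindent\textbf{Step 6: type (5), the non-monomial case.}
Now $\delta\geq1$, so $\lambda>0$. We have
\[
\xi y=2x,\qquad\xi x=-(3y^2+g_1),\qquad\xi^2x=-12xy .
\]
Using \eqref{order}, and then the equation $f=0$, we obtain in turn
\begin{equation}\label{weier}
\alpha_y\geq2\lambda,\qquad\alpha_x\geq3\lambda,\qquad v(g_1)\geq4\lambda,\qquad v(g_0)\geq6\lambda .
\end{equation}

We claim that, for a homogeneous series $\varphi(z,t)$ and $j\in\{1,2\}$,
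\begin{equation}\label{cancel}
v(\varphi)>\alpha(\varphi)+j\delta\quad\Longrightarrow\quad\alpha(\varphi)\geq2(j+1)\alpha_z .
\end{equation}
The Laurent monomials in $z,t$ of weight $0$ and degree divisible by $r$ are the powers of a single one, $z^m/t^n$, with $m,n>0$. So $\varphi_\alpha$ is a monomial times a product of binomials $z^m-\gamma t^n$. Since $v$ is not monomial in $z,t$, exactly one binomial $q$ of this shape satisfies $v(q)>\alpha(q)=m\alpha_z$. Our choice of $z$ gives $m\geq2$.

Choose $h$ with $\df(z,t,h)=\delta$. From $J(\varphi,t,h)=\partial_z\varphi\cdot J(z,t,h)$ we get $v(z\partial_z\varphi)\geq v(\varphi)-\delta$. So the hypothesis of \eqref{cancel} implies that $q$ divides $(z\partial_z)^i\varphi_\alpha$ for $0\leq i\leq j$.

If $m\geq6$, then already $\alpha(\varphi)\geq\alpha(q)\geq6\alpha_z$. If $m\leq5$, then $z\partial_zq=mz^m$ is prime to $q$, because $p>5$. Hence $q^{j+1}$ divides $\varphi_\alpha$. This proves \eqref{cancel}.

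If $\ord g_0\leq5$, then $\alpha(g_0)\leq5\alpha_z$, and \eqref{weier} and \eqref{cancel} give $6\lambda\leq5\alpha_z+2\delta$. If $\ord g_1\leq3$, they give $4\lambda\leq3\alpha_z+\delta$, which implies the same inequality. Since $\lambda>\alpha_z+\delta-1$, we find $\alpha_z+4\delta<6$. Therefore
\[
\delta=1,\qquad\alpha_z<2,\qquad6\lambda-2\leq5\alpha_z .
\]
We deduce that
\begin{equation}\label{final}
\alpha(g_0)\geq6\lambda-2,\qquad\alpha(g_1)\geq4\lambda-2 .
\end{equation}
Indeed, if one of these failed, then \eqref{weier} and \eqref{cancel} with $j=2$ would show that its left side is at least $6\alpha_z$. But $6\alpha_z$ exceeds both right sides.

Finally, $\alpha_x-\alpha_y=\lambda+d-\delta\equiv\lambda$ and $2\alpha_x\equiv3\alpha_y$ modulo $\bZ$. So $\alpha_x\equiv3\lambda$ and $\alpha_y\equiv2\lambda$, and the following vectors lie in $N^+$.

If $\lambda>\frac13$, take $\beta=(3\lambda-1,2\lambda,\alpha_z,\alpha_t)$. Then $|\beta|=6\lambda-2+a<11$, and $\beta(f)\geq6\lambda-2$ by \eqref{final}.

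If $\lambda\leq\frac13$, take $\beta=(3\lambda,2\lambda,\alpha_z,\alpha_t)$. Then $|\beta|=6\lambda-1+a<2$. The number $\beta(f)$ is positive and congruent to $6\lambda\leq2$, so $\beta(f)\geq6\lambda-1$.

In both cases $T(\beta)\leq a$.
\end{proof}

\section{The ascending chain condition}\label{proofacc}

\begin{proof}[Proof of Theorem \ref{acc}]
Let $a\in\mathcal M\cap(0,1)$, and let $E$ be a divisor computing it. Apply Lemma \ref{adm} and Corollary \ref{model}, and then Lemma \ref{easy} or Theorem \ref{detect}. Together with Proposition \ref{toric}, they give a presentation and $\alpha\in N^+$ such that
\begin{equation}\label{value}
a=T(\alpha)=\min_{N^+}T,\qquad|\alpha|\leq32 .
\end{equation}
Part (2) follows from Lemma \ref{lift}.

For (1), suppose first that $(a_i)$ is a strictly increasing sequence in $\mathcal M\cap(0,1)$, with limit $\bar a$. Let $N_i,f_i,T_i,\alpha^i$ be as in \eqref{value}. After passing to a subsequence, $\alpha^i$ converges to some $\bar\alpha$. Let $\gamma$ be the minimum of $1$ and the non-zero entries of $\bar\alpha$, and put $\epsilon=\gamma/200$.

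There are $m\in\bZ_{>0}$, $n\in\bZ^4$ and $l\in\bZ$ with
\[
\|m\bar\alpha-n\|_\infty<\epsilon,\qquad-\epsilon<m\bar a-l\leq0 .
\]
If $\bar a$ is rational, this is Dirichlet's theorem, with $m$ divisible by the denominator of $\bar a$. If $\bar a$ is irrational, consider the closure of the positive multiples of $(\bar\alpha,\bar a)$ in $(\bR/\bZ)^5$. It is a compact group, and its last projection is surjective, hence open. This gives $m,n,l$ in that case too.

For large $i$, put $\beta^i=(m+1)\alpha^i-n\in N_i$. Each entry of $\beta^i$ differs from that of $\alpha^i$ by less than $\epsilon$. Where $\bar\alpha$ has a zero entry, so does $n$. Hence, entry by entry,
\[
\beta^i\geq(1-2\epsilon/\gamma)\,\alpha^i .
\]
In particular $\beta^i\in N_i^+$. Since $\alpha^i(f_i)\leq32$, we obtain
\[
T_i(\beta^i)\leq a_i+4\epsilon+64\epsilon/\gamma<a_i+\tfrac12 .
\]
On the other hand, $T_i$ is additive modulo $\bZ$, so
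\[
T_i(\beta^i)\equiv a_i+(ma_i-l)\pmod\bZ .
\]
For large $i$ we have $-\epsilon<ma_i-l<0$. The last two displays then force $T_i(\beta^i)<a_i$, contradicting \eqref{value}. So $\mathcal M\cap(0,1)$ satisfies the ACC.

A threefold that is not klt has minimal log discrepancy $0$ or $-\infty$. It remains to consider $\mld(X)>1$. Such an $X$ has no crepant extraction, so all its closed points are minimal by Theorem \ref{nonminimal}. By Proposition \ref{toric}, $T\geq1$ in every presentation.

Take a closed point in the centre of a divisor computing $\mld(X)$, and let $r$ be its index. Then $\mld(X)\in\frac1r\bZ\cap(1,2]$. For $r\leq4$ this leaves finitely many values. For $r\geq5$, Proposition \ref{largeindex} gives $\mld(X)=1+\frac1r$. These values satisfy the ACC, which proves (1).
\end{proof}

\end{document}
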